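# Coloring Toroidal Polyhedra with Convex Faces

Claude

*Autonomous unpublished manuscript*

## Abstract

A map on the torus may need seven colors. Barnette proved that six suffice if the map is formed by a polyhedron in $\mathbb R^3$ with convex faces, and he conjectured that four suffice. We show that the answer is five: every such polyhedron is 5-colorable, and there is one with 33 faces that is not 4-colorable. We also prove that six colors suffice in genus two.

## 1 Introduction

By the Four Color Theorem [1], four colors are enough for the faces of a convex polyhedron. On the orientable surface of genus $g\ge1$, the number of colors needed for arbitrary maps is $\lfloor(7+\sqrt{1+48g})/2\rfloor$, by the work of Heawood [7] and of Ringel and Youngs [9]. Requiring flat faces does not lower this number on the torus, since Szilassi's polyhedron [10] has seven pairwise adjacent faces. Its faces, however, are not all convex.

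Here we study polyhedra whose faces are all convex. Barnette [3] showed that toroidal polyhedra of this kind are 6-colorable and conjectured that they are 4-colorable. The problem also appears in the collection of Croft, Falconer, and Guy [4, Problem B24]. To our knowledge, four and six are the best published bounds.

We begin by fixing the terminology. All interior angles of a convex polygon are understood to be smaller than $\pi$. We write $\operatorname{aff}$ and $\operatorname{conv}$ for affine and convex hulls.

**Definition 1 (Polyhedra).** A *polyhedron* is a finite set $\mathcal P$ of convex polygons in $\mathbb R^3$, called *faces*, such that

- any two faces are disjoint or meet in a common vertex or a common side, and
- the union of the faces is a closed connected surface.

Two faces are *adjacent* if they share a side. This defines a graph $G(\mathcal P)$ on the set of faces. We call $\mathcal P$ *proper* if no two adjacent faces are coplanar.

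The surface is necessarily orientable, and each side belongs to exactly two faces. Let $\chi_g$ be the largest chromatic number of $G(\mathcal P)$ over all polyhedra of genus $g$. Our main result is
$$\chi_1=5 .$$
Our upper bounds hold for all polyhedra and our example is proper, so the answer is the same whether or not coplanar neighbors are allowed. Table 1 collects the results.

| genus $g$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| arbitrary maps | 4 | 7 | 8 | 9 | 10 | 11 |
| $\chi_g$ | 4 | $5$ | $\le 6$ | $\le7$ | $\le8$ | $\le8$ |
| Theorem | | 8, 11 | 10 | 10 | 10 | 10 |

**Table 1:** The number of colors needed for arbitrary maps and for polyhedra with convex faces.

Section 2 contains the geometry. It gives two restrictions on the subgraphs of $G(\mathcal P)$ and constructs a convex polytope whose copies can be linked into a ring. In Section 3 we combine the restrictions with Thomassen's classification of the 6-critical toroidal graphs, and we then use the ring to show that five colors can be necessary.

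## 2 Realizability

The first restriction is known. We include a short proof.

**Lemma 2 (see Arseneva et al. [2]).** For every polyhedron $\mathcal P$, the graph $G(\mathcal P)$ contains no $K_5$.

*Proof.* Suppose that five faces are pairwise adjacent. Let $P$ be one of them and let $h=\operatorname{aff}P$. If another one, $Q$, is not contained in $h$, then $Q\cap h$ is the side $Q\cap P$, and $Q$ lies in a closed halfspace bounded by $h$. If $R$ is a further face among the five that is not contained in $h$, then $Q\cap R$ is a side of $Q$ different from $Q\cap P$. It has a point outside $h$, so $Q$ and $R$ lie in the same halfspace.

Thus the plane of each of the five faces supports their union. They therefore lie in one plane or on the boundary of a convex 3-polytope. Join an interior point of each face to the midpoints of the sides that it shares with the other four. This draws $K_5$ without crossings in a plane or a sphere, which is impossible. $\square$

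**Corollary 3.** For $k\ge6$, every $k$-chromatic subgraph of $G(\mathcal P)$ has at least $2k-3$ vertices.

*Proof.* It suffices to show that a $K_5$-free graph on $2k-4$ vertices is $(k-1)$-colorable. Any five vertices contain a nonadjacent pair. By removing such pairs we reduce to $k=6$, that is, to eight vertices.

Choose two disjoint nonadjacent pairs, one of them $\{u,v\}$. If the other four vertices contain a third such pair, five colors suffice. Otherwise they form a $K_4$, in which $u$ has a non-neighbor $u^*$ and $v$ has a non-neighbor $v^*$. Replace the color class $\{u,v\}$ by $\{u,v,u^*\}$ if $u^*=v^*$, and by $\{u,u^*\}$ and $\{v,v^*\}$ otherwise. Again five colors suffice. $\square$

The second restriction comes from counting angles, the classical argument showing that a polyhedron with only 3-valent vertices is a sphere. We need a version for arbitrary subgraphs, where three pairwise adjacent faces need not have a common point.

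**Lemma 4.** Let $\mathcal P$ have genus $g$. Let $G$ be a connected subgraph of $G(\mathcal P)$ with $n$ vertices, $m$ edges, and minimum degree at least two. Then
$$m\le 3n+4g-5 .$$

*Proof.* Orient the faces coherently. A *dart* is an ordered pair $d=(P,Q)$ of faces adjacent in $G$. Let $u(d)$ be the unit vector along $P\cap Q$ in the direction of the boundary of $P$. Then $u(Q,P)=-u(P,Q)$.

Starting on the side $P\cap Q$, follow the boundary of $P$ to the next side $P\cap R$ for which $PR$ is an edge of $G$. Let $\theta(d)>0$ be the sum of the exterior angles passed on the way, and put $\varphi(d)=(R,P)$. The exterior angles of a convex polygon add up to $2\pi$, so
$$\sum_d\theta(d)=2\pi n. \tag{1}$$

Draw $G$ on the surface as in the proof of Lemma 2. The orbits of the permutation $\varphi$ correspond to the boundary components of a thin neighborhood of this drawing. The neighborhood has genus at most $g$, so the number $f$ of orbits satisfies
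$$n-m+f\ge2-2g. \tag{2}$$
Every orbit has length at least three. Let $t$ be the number of orbits of length exactly three. We claim that $t\le2n-1$.

Let $d_0,d_1,d_2,d_3=d_0$ be such an orbit. Let $P_i$ be the first face of $d_i$, and put $b_i=(-1)^iu(d_i)$. Up to a common sign, $b_i$ and $b_{i+1}$ are the directions of the two sides of $P_i$ that define $\theta(d_i)$. Hence their distance $\rho(b_i,b_{i+1})$ on the unit sphere is at most $\theta(d_i)$. Since $b_3=-b_0$, we get
$$\theta(d_0)+\theta(d_1)+\theta(d_2)\ \ge\ \rho(b_0,b_1)+\rho(b_1,b_2)+\rho(b_2,b_3)\ \ge\ \pi. \tag{3}$$
Together with (1), this gives $t\le2n$.

Suppose that $t=2n$. Then there are no other orbits, so $m=3n$, and equality holds in (3) for every orbit. In particular $0<\rho(b_i,b_{i+1})<\pi$, so $b_i$ and $b_{i+1}$ span the linear plane parallel to $P_i$. Moreover,
$$\rho(b_1,b_2)+\rho(b_2,b_3)=\pi-\rho(b_0,b_1)=\rho(b_1,b_3)<\pi .$$
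Thus $b_2$ lies on the shortest arc from $b_1$ to $b_3=-b_0$, and all four vectors lie in one linear plane. The faces $P_0,P_1,P_2$ are therefore parallel and, being adjacent, coplanar. As $G$ is connected, all its vertices are faces in a single plane. So $G$ is a planar graph with $3n$ edges, a contradiction. This proves the claim.

Counting darts and using (2), we obtain
$$2m\ge4f-t\ge4(m-n+2-2g)-(2n-1).$$
Hence $2m\le6n+8g-9$, and the lemma follows because $m$ is an integer. $\square$

We now prepare the lower bound. Consider the affine map
$$\gamma(x_1,x_2,x_3)=(x_3,\ x_1+x_3,\ 1-x_2-x_3).$$
It cyclically permutes the affinely independent points
$$p_0=(0,0,0),\quad p_1=(0,0,1),\quad p_2=(1,1,0),\quad p_3=(0,1,0),$$
so it has order four. We abbreviate $\gamma(x)$ by $x'$ and put $q=p_1$. The next lemma gives a thin tetrahedron along the line $p_0p_1$ that contains the image of its own base in a suitable position.

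**Lemma 5.** For every $\delta>0$ there are a tetrahedron $T=\operatorname{conv}\{s,y,z,r\}$ and a point $w$ with the following properties.

a) The point $s$ lies in the relative interior of the triangle $p_0yz$.

b) The points $s,q,w,r$ are distinct and lie on a line in this order.

c) The points $q,y',z'$ span a plane $h$ that strictly separates $s$ from $y,z,r,r'$. Let $a$ and $c$ be the points where $h$ meets the edges $sy$ and $sz$, respectively. Then $z'$ is an interior point of the segment $qa$, and $y'$ is an interior point of the segment $qc$.

d) The points $w,y',z'$ span a plane $h^*$ that has $q$ and $r'$ strictly on the same side.

e) The points $s,y,z$ are at distance less than $\delta$ from $p_0$. Moreover, $\|w-p_1\|<\delta$ and $\|r-2p_1\|<\delta$.

*Proof.* We first obtain (b)–(e) with $s=p_0$, and then move $s$. For small $\varepsilon>0$ put
$$y=(8\varepsilon^2,8\varepsilon,\lambda),\quad z=(4\varepsilon^2,2\varepsilon,\mu),\quad r=(0,0,2),\quad w=(0,0,1+8\varepsilon).$$
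Then
$$y'=(\lambda,\ 8\varepsilon^2+\lambda,\ 1-8\varepsilon-\lambda),\quad z'=(\mu,\ 4\varepsilon^2+\mu,\ 1-2\varepsilon-\mu),\quad r'=(2,2,-1).$$
The planes $szr$ and $syr$ have the equations $x_1=2\varepsilon x_2$ and $x_1=\varepsilon x_2$. We place $y'$ on the first and $z'$ on the second by solving
$$\lambda-2\varepsilon(8\varepsilon^2+\lambda)=0,\qquad \mu-\varepsilon(4\varepsilon^2+\mu)=0. \tag{4}$$
This gives $\lambda=16\varepsilon^3/(1-2\varepsilon)$ and $\mu=4\varepsilon^3/(1-\varepsilon)$. For small $\varepsilon$, the points $s,y,z,r$ are affinely independent, and (b) and (e) hold.

To check (c) and (d), use the affine coordinates $X=(x_1/\varepsilon^2,\ x_2/\varepsilon,\ x_3-1)$, in which $q$ is the origin. As $\varepsilon\to0$,
$$s=(0,0,-1),\qquad r=(0,0,1),\qquad y\to(8,8,-1),\qquad z\to(4,2,-1),$$
$$\varepsilon^{-1}y'\to(16,8,-8),\quad \varepsilon^{-1}z'\to(4,4,-2),\quad \varepsilon^{-1}w=(0,0,8),\quad \varepsilon^2r'\to(2,0,0).$$

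The plane $h$ is thus the kernel of a linear form that tends to $X_1+2X_3$. Its values at $s,y,z,r,\varepsilon^2r'$ tend to $-2,6,2,2,2$. This proves the separation in (c), and it shows that $a\to(2,2,-1)$ and $c\to(2,1,-1)$. By (4), the point $z'$ lies on the line $qa$ and $y'$ lies on the line $qc$. More precisely, $z'=(2+o(1))\varepsilon a$ and $y'=(8+o(1))\varepsilon c$. Hence (c) holds for small $\varepsilon$.

The vectors $(16,8,-8)$, $(4,4,-2)$, $(0,0,8)$ are linearly independent. So $h^*$ has an equation $L(X)=\varepsilon$, where the linear form $L$ tends to
$$-\tfrac1{16}X_1+\tfrac38X_2+\tfrac18X_3 .$$
We have $L(q)=0$ and $\varepsilon^2L(r')\to-1/8$. This proves (d) for small $\varepsilon$.

Now fix $\varepsilon$ and return to the original coordinates. Regard $\lambda$ and $\mu$ as variables again, and put
$$s=\tau(y+z),\qquad r=2q-s,\qquad w=q+8\varepsilon(q-s).$$
The conditions that $y'$ lie on the plane $szr$ and $z'$ on the plane $syr$ read
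$$\det(z-s,\,q-s,\,y'-s)=0,\qquad\det(y-s,\,q-s,\,z'-s)=0 .$$
For $\tau=0$ these determinants are nonzero constant multiples of the left-hand sides of (4). Their Jacobian with respect to $(\lambda,\mu)$ is therefore nonsingular. By the implicit function theorem, the solution of (4) extends continuously to small $\tau$. Given these two incidences and the collinearity of $s,q,w,r$, properties (b)–(e) are open conditions, so they persist. For small $\tau>0$ we also have (a). $\square$

**Lemma 6.** In the setting of Lemma 5, there are a point $v$ with $\|v-p_0\|<2\delta$ and a convex polytope $K\subseteq\operatorname{conv}(T\cup\{v\})$ with the following properties.

a) The facets of $K$ are the four triangles $yrv$, $zrv$, $yzv$, $y'z'w$ and five polygons
$$F^-=yzc_0a_0,\qquad F^+=y'z'a_1c_1,$$
$$A=ya_0a_1z'wr,\qquad B=a_0c_0c_1a_1,\qquad C=zc_0c_1y'wr .$$

b) The set $D=\operatorname{conv}\{y',z',w,v'\}$ is a tetrahedron. The intersection $K\cap D$ is the triangle $y'z'w$, th intersection $D\cap K'$ is the triangle $y'z'v'$, and $K\cap K'$ is the segment $y'z'$.

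c) The union $F^+\cup\gamma(F^-)$ is a convex hexagon.

d) The point $v'$ lies in none of the planes $\operatorname{aff}A$, $\operatorname{aff}C$, $y'wr'$, and $z'wr'$.

*Proof.* We modify $T$ in four steps.

1. Cut off $s$ with $h$. The result is a combinatorial prism with triangles $qac$ and $ryz$.
2. C off $q$ with $h^*$. This plane meets the three edges at $q$ in their interior points $z',y',w$, so it creates the facet $y'z'w$.
3. Cut off the edge $ac$ with a plane sufficiently close to it. This creates the facet $B$, whose vertices $a_0,a_1,c_0,c_1$ lie on the edges $ay,az',cz,cy'$, respectively.
4. Add a vertex $v$ beyond the facet $ryz$ and beneath all other facets.

This gives (a). In the last step we take $v$ very close to a relative interior point of $ryz$ near $y$. The line $\ell=y'z'$ lies in both $h$ and $h^*$. We can therefore ensure that $v'$ lies strictly on the same side of each of these planes as $r'$. The four planes in (d) do not depend on $v$, so a generic choice also gives (d).

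Consider the four half-planes bounded by $\ell$ that contain
$$F^+,\quad w,\quad v',\quad q,$$
respectively. The first and the last together form $h$. By Lemma 5(b) and (c), the points $w$ and $v'$ lie strictly on the same side of $h$. By Lemma 5(d), the points $v'$ and $q$ lie strictly on the same side of $h^*$. The half-planes thus occur around $\ell$ in the listed order, and they divide a halfspace into three wedges.

The facets of $K$ at its edge $y'z'$ are $F^+$ and $y'z'w$, so $K$ lies in the first wedge. The set $D$ is a tetrahedron in the second. By Lemma 5(a), the point $s'$ lies in the relative interior of the triangle $qy'z'$. Hence $\gamma(F^-)$, which is contained in the triangle $s'y'z'$, lies in the last half-plane. The facets of $K'$ at $y'z'$ are $y'z'v'$ and $\gamma(F^-)$, so $K'$ lies in the third wedge. This proves (b).

The convex quadrilaterals $F^+$ and $\gamma(F^-)$ lie in $h$, on opposite sides of their common side $y'z'$. The point $y'$ lies between $c_1$ and $q$, so the angle of their union at $y'$ is
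$$\angle c_1y'z'+\angle z'y's'\ <\ \angle c_1y'z'+\angle z'y'q\ =\ \pi .$$
The same holds at $z'$, which proves (c). $\square$

## 3 Bounding the chromatic number

A graph is *$k$-critical* if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colorable. Such a graph is connected and has minimum degree at least $k-1$. We write $G+H$ for the join of two graphs.

**Theorem 7 (Thomassen [11]).** A graph that embeds in the torus is 5-colorable unless it contains $K_6$, $C_3+C_5$, $K_2+H_7$, or $T_{11}$. Here $H_7$ is the graph obtained from two copies of $K_4$ by the Hajós construction, and $T_{11}$ is a certain triangulation of the torus with 11 vertices.

**Theorem 8.** Every polyhedron of genus one is 5-colorable.

*Proof.* The graph $G(\mathcal P)$ embeds in the torus, so we only have to exclude the four graphs of Theorem 7. Since $C_5$ contains an edge and $H_7$ contains a triangle, the first three contain $K_5$ and are excluded by Lemma 2. The graph $T_{11}$ has 33 edges, whereas Lemma 4 allows at most $3\cdot11+4-5=32$. $\square$

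For higher genus we use lower bounds on the size of critical graphs in place of a classification.

**Theorem 9 (Dirac [5]; Kostochka and Stiebitz [8]).** Let $k\ge4$, and let $G\ne K_k$ be a $k$-critical graph with $n$ vertices and $m$ edges.

a) We have $2m\ge(k-1)n+k-3$.

b) If $n\ne2k-1$, then $2m\ge(k-1)n+2(k-3)$.

**Theorem 10.** For all $g\ge1$ we have $\chi_g\le4+\sqrt{4g+2}$. Moreover, $\chi_2\le6$.

*Proof.* Let $\mathcal P$ have genus $g$, and let $G$ be a $k$-critical subgraph of $G(\mathcal P)$ with $n$ vertices and $m$ edges. We may assume that $k\ge7$. By Lemma 2, we have $G\ne K_k$. Theorem 9(a) and Lemma 4 give
$$(k-7)n+k-3\le8g-10 .$$
By Corollary 3, we have $n\ge2k-3$. Substituting this yields $(k-4)^2\le4g+2$, which is the first assertion.

It remains to exclude $g=2$ and $k=7$. In this case Lemma 4 gives $m\le3n+3$. By Theorem 9(b), this forces $n=13$ and hence $m\le42$.

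*Case 1: $G$ has no three independent vertices.* The non-neighbors of any vertex form a clique, so by Lemma 2 there are at most four of them. Every degree is then at least eight, and $m\ge52$, a contradiction.

*Case 2: $G$ has three independent vertices.* Deleting them removes at least 18 edges. The remaining graph has ten vertices, at most 24 edges, and chromatic number at least six. It contains a 6-critical graph, which has nine or ten vertices by Corollary 3. By Theorem 9(b), this graph has at least $(5\cdot9+6)/2>24$ edges, again a contradiction. $\square$

Finally, we show that Theorem 8 is best possible. The obstruction to 4-colorability is a chain of copies of $K_5$ minus an edge, as in the construction of Hajós [6].

**Theorem 11.** There is a proper polyhedron of genus one with 33 faces that is not 4-colorable. Consequently, $\chi_1=5$.

*Proof.* Take $K$ and $D$ from Lemma 6. For $i\in\mathbb Z/4\mathbb Z$, write $K_i,D_i,A_i,B_i,C_i,F_i^\pm$ for the images of $K,D,A,B,C,F^\pm$ under $\gamma^i$.

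*The surface.* The polytope $K_i$ lies within distance $O(\delta)$ of a fixed bounded segment of the line $p_ip_{i+1}$. The tetrahedron $D_i$ lies within distance $O(\delta)$ of $p_{i+1}$. The points $p_0,\dots,p_3$ are affinely independent, so for small $\delta$ we have
$$K_i\cap K_{i+2}=\emptyset,\qquad D_i\cap D_j=\emptyset\ \ (j\ne i),\qquad D_i\cap K_j=\emptyset\ \ (j\ne i,i+1).$$
Lemma 6(b) describes all the other intersections. Thus the eight polytopes form a polytopal complex. Let $\mathcal Q$ be the set of those facets that belong to only one of them. It consists of seven facets of each $K_i$ and two facets of each $D_i$.

The facets $yzv$ and $y'z'w$ of $K$ are disjoint, so its other seven facets form an annulus. The triangles $y'wv'$ and $z'wv'$ form a disk, which is attached to this annulus along the boundary path $y'wz'$. Together they form an annulus bounded by the perimeters of $yzv$ and $y'z'v'$. The four images of this annulus are glued cyclically along their boundary curves and do not meet otherwise. Hence the union of $\mathcal Q$ is a closed connected surface of Euler characteristic zero in $\mathbb R^3$, that is, a torus.

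*The faces.* Two adjacent members of $\mathcal Q$ that are facets of the same polytope are not coplanar. By Lemma 6(d), neither are two adjacent members of which one belongs to some $D_i$ and the other to some $K_j$. The only adjacent coplanar pairs are therefore the four pairs $F_i^+,F_{i+1}^-$.

For $i=0,1,2$, replace $F_i^+$ and $F_{i+1}^-$ by their union, which is a convex hexagon by Lemma 6(c). Any other member of $\mathcal Q$ that meets this hexagon is a facet of $K_i$, $D_i$, or $K_{i+1}$. By Lemma 6(b), it meets the hexagon in a vertex or a side. The three hexagons are pairwise disjoint, because $F^-\cap F^+=\emptyset$ and $K_i\cap K_{i+1}=F_i^+\cap F_{i+1}^-$.

At the remaining junction, rotate the plane of $F_0^-$ slightly about the line $yz$ into $K_0$, and cut off the resulting sliver. This moves only the vertices $a_0$ and $c_0$, which slide along the edges $a_0a_1$ and $c_0c_1$. All incidences are preserved and no other facet plane changes. We keep the names of the facets. Now $F_3^+$ and $F_0^-$ share the side $yz$ and are not coplanar. The result is a proper polyhedron of genus one with $4\cdot9-3=33$ faces.

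*The coloring.* Suppose that this polyhedron has a 4-coloring, and give each $F_i^\pm$ the color of the face containing it. By Lemma 6(a), the faces $A_i,B_i,C_i$ are pairwise adjacent, and each of them shares a side with both $F_i^-$ and $F_i^+$. Hence $F_i^-$ and $F_i^+$ both receive the one color not used on $A_i,B_i,C_i$. For $i=0,1,2$, the polygons $F_i^+$ and $F_{i+1}^-$ belong to the same face. It follows that $F_0^-$ and $F_3^+$ have the same color, although they are adjacent. This contradiction proves the first assertion, and the second follows from Theorem 8. $\square$

## 4 Conclusions and open questions

Convexity of the faces lowers the map color number of the torus from seven to exactly five. In particular, Barnette's conjecture is false, but only by one color.

We have not determined $\chi_g$ for any $g\ge2$. The first question is whether some polyhedron of genus two needs six colors. The bound in Theorem 10 is useful only for small genus: the edge bound $O(n^{9/5})$ of Arseneva et al. [2] already implies $\chi_g=o(\sqrt g)$.

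We also made no attempt to minimize the example in Theorem 11. It would be interesting to know the smallest number of faces of a toroidal polyhedron that needs five colors.

Finally, the proof of Theorem 8 relies on a classification for ordinary colorings. Can the faces of every toroidal polyhedron be colored from arbitrary lists of five colors?
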